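\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defn*}{Definition}

\newcommand{\MLO}{\mathsf{MLO}}
\newcommand{\MDLO}{\mathsf{MDLO}}
\newcommand{\ULO}{\mathsf{ULO}}
\newcommand{\UDLO}{\mathsf{UDLO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dm}{\mathbin{\dot{-}}}

\title{Quantifier Elimination and O-Minimality\\ for Metric Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Bejarano proved that ultrametric linear orders have a model companion, $\UDLO$, which is complete and eliminates quantifiers. We drop both the ultrametric and the density assumptions, and find all theories of metric linear orders that eliminate quantifiers. Each is the model companion of an explicit universal theory. The dense ones correspond bijectively to the associative operations on $[-1,1]$ satisfying two simple conditions, and they are all o-minimal.

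We then show that every metric linear order whose theory has a single $1$-type appears in this classification after a definable change of metric. Finally, we determine where ultrametrics are essential. Only the ultrametric theories in the classification are approximately categorical, and the theory of all metric linear orders has no model companion: its existentially closed models have $2^{\aleph_0}$ complete theories.
\end{abstract}

\tableofcontents

\section{Introduction}

In discrete logic, $\mathsf{DLO}$ is the only theory of infinite linear orders with quantifier elimination. It is also the model companion of the theory of linear orders, and it is countably categorical and o-minimal. One would like to know which theories share these properties in continuous logic \cite{BBHU}.

Anderson and Bejarano \cite{AB} provided the setting for this question. They axiomatized the theory $\MLO$ of \emph{metric linear orders}, which are linear orders carrying a metric with convex balls. Their theory $\MDLO$ of metric dense linear orders adds that the distances from any point to the points on either side of it are dense in $[0,1]$. Imposing the ultrametric inequality on these two theories gives $\ULO$ and $\UDLO$. Using work of Nguyen Van Th\'e on convexly ordered ultrametric spaces (see \cite{NVT}), they proved that $\UDLO$ is the model companion of $\ULO$, is complete, eliminates quantifiers, and is approximately categorical. We determine what becomes of this theorem for arbitrary metrics. We consider only pure metric linear orders, and do not treat expansions or cyclic orders.

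\subsection{Theories with Quantifier Elimination}

The order and the metric are both recorded by the \emph{signed distance} $\delta(x,y)$, which is $d(x,y)$ if $x\le y$ and $-d(x,y)$ otherwise. Our classification is in terms of the rules by which signed distances can combine.

\begin{defn*}[\ref{def:monoid}]
A \emph{signed distance monoid} is a closed set $S=-S\subseteq[-1,1]$ containing $0$, with an associative operation $*$ such that
\[
s*t\ge0\iff s+t\ge0,\qquad\text{and}\qquad s*t\le s+t\ \text{ whenever } s,t\ge0.
\]
It is \emph{admissible} if the points of $S$ isolated from the right are closed under $*$.
\end{defn*}

Let $T_S$ be the theory of metric linear orders with signed distances in $S$ that satisfy $\delta(x,z)\le\delta(x,y)*\delta(y,z)$.

\begin{thm*}[Theorems \ref{thm:ap}, \ref{thm:qe}, Corollary \ref{cor:class}]
The universal extensions of $\MLO$ with amalgamation are exactly the theories $T_S$. The theory $T_S$ has a model companion $T_S^*$ if and only if $S$ is admissible, and then $T_S^*$ is complete and eliminates quantifiers.

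Every extension of $\MLO$ with quantifier elimination is $T_S^*$ for a unique admissible $S$. It extends $\MDLO$ exactly when $S=[-1,1]$, and in that case admissibility is automatic.
\end{thm*}

The theory $\UDLO$ comes from a single operation on $[-1,1]$, the one that selects the argument of larger absolute value. There are continuum many others. We list those that are continuous on $[0,1]^2$ in Proposition \ref{prop:cont}. The full family encodes every countable ordered group, abelian or not (Example \ref{eg:group}).

For unordered metric spaces in discrete logic, amalgamation over a given distance set was characterized in \cite{DLPS}. Conant \cite{Conant} introduced distance monoids and characterized quantifier elimination for their Urysohn spaces by a continuity condition; see \cite{Directed} for a directed variant. Admissibility plays the part of his condition. With the order reversed, our monoids are odd involutive residuated chains, whose commutative case has been analyzed by Jenei \cite{Jenei1,Jenei2}. Representations of Sugihara chains, the monoids of the ultrametric case, by binary relations appear in \cite{KM,CR}.

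\subsection{o-Minimality}

A theory of metric linear orders with quantifier elimination has only one $1$-type over $\emptyset$. Up to the choice of metric, this necessary condition is sufficient.

\begin{thm*}[Theorem \ref{thm:trans}, Corollary \ref{cor:omin}]
Every completion of $\MLO$ with a single $1$-type becomes some $T_S^*$ after a definable change of metric. It is weakly o-minimal and distal, and it is o-minimal if it extends $\MDLO$.
\end{thm*}

In particular, every model of $\MDLO$ with a transitive automorphism group is o-minimal. Theorem \ref{thm:omin} says exactly which $T_S^*$ are o-minimal. Both here and in the classification, we extend partial isomorphisms by composing monotone relations and intersecting initial and final segments. This idea comes from Simon's quantifier elimination for orders with monotone relations in discrete logic \cite{Simon}; see also \cite{MT}.

\subsection{The Role of the Ultrametric Inequality}

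Two features of $\UDLO$ do depend on the ultrametric inequality. The first is approximate categoricity in the sense of Hanson \cite{Hanson}.

\begin{thm*}[\ref{thm:cat}]
The theory $T_S^*$ is $\overline{OGH}$-$\omega$-categorical if and only if its models are ultrametric, in which case it is strongly so.
\end{thm*}

The second is that $\UDLO$ is generic among all orders obeying a given upper bound on the sides of a triangle. The most direct generalization of this would be a model companion for $\MLO$ itself, and we show that there is none. For a continuous nondecreasing $F:[0,1]^2\to[0,1]$ with $F\ge\max$, let $\MLO_F$ be $\MLO$ together with $d(x,z)\le F(d(x,y),d(y,z))$. Thus $F=\max$ gives $\ULO$, and $F=1$ gives $\MLO$.

\begin{thm*}[\ref{thm:nocomp}, \ref{thm:many}]
The theory $\MLO_F$ has a model companion if and only if $F=\max$. The existentially closed models of $\MLO$ have $2^{\aleph_0}$ distinct complete theories.
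\end{thm*}

The proof inserts points at the cut above an increasing sequence, in the manner of Kikyo and Shelah's argument against generic automorphisms \cite{KS}.

\section{Continuous Logic Preliminaries}

Our reference for continuous logic is \cite{BBHU}. Structures are nonempty and complete, with diameter at most $1$. Formulas may take values in any compact interval, and $s\dm t=\max(s-t,0)$. Theories are consistent, and are identified when they have the same models.

We work in the language with one binary predicate $r$. The universal theory $\MLO$ says that
\begin{gather*}
r(x,y)+r(y,x)=d(x,y),\qquad \min(r(x,y),r(y,x))=0,\\
r(x,z)\le r(x,y)+r(y,z).
\end{gather*}
By \cite[Section 3]{AB}, its models are the complete metric linear orders, where $x\le y$ means $r(x,y)=0$. Convexity of balls amounts to $d(x,y),d(y,z)\le d(x,z)$ for $x\le y\le z$. The language of \cite{AB} also has a symbol for the definable predicate $d_\le(x,y)=\inf_z\max(r(x,z),r(z,y))$, which equals $r$ in the ultrametric case.

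The signed distance $\delta(x,y)=r(y,x)-r(x,y)$ is nonincreasing in $x$ and nondecreasing in $y$. Since $r(x,y)=\max(\delta(y,x),0)$, quantifier-free formulas are just continuous functions of signed distances.

A universal theory has \emph{amalgamation} if any two models with a common substructure embed over it into a third. We use the following standard facts.

\begin{fact}[{see \cite[Section 3]{CH} and \cite[Section 13]{BBHU}}]\label{fact:mc}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A model companion of a universal theory $T$ axiomatizes the existentially closed models of $T$. If $T$ has amalgamation, the companion eliminates quantifiers.
\item A theory with quantifier elimination is the model companion of its universal part, and that universal part has amalgamation.
\item A theory eliminates quantifiers if, for all models $M,N$, each embedding of a substructure of $M$ into $N$ extends to an embedding of $M$ into an elementary extension of $N$. It also eliminates quantifiers if its types are determined by their quantifier-free parts.
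\end{enumerate}
\end{fact}

Quantifier-free formulas in one variable are constant modulo $\MLO$. So an extension of $\MLO$ with quantifier elimination is complete and has a single $1$-type.

Following \cite{AB}, a real function on a linear order is \emph{weakly regulated} if it can be uniformly approximated by linear combinations of characteristic functions of convex sets. It is \emph{strongly regulated} if these sets can be taken to be intervals, with endpoints in the order or at $\pm\infty$. A structure is \emph{weakly o-minimal}, respectively \emph{o-minimal}, if all unary predicates definable with parameters are weakly, respectively strongly, regulated. A theory has one of these properties if all its models do.

\begin{fact}[{\cite[Sections 6 and 7.6]{AB}}]\label{fact:reg}
Both classes of regulated functions are closed under continuous combinations and uniform limits. A bounded $f$ is strongly regulated if and only if, for all $p<q$, there is a finite partition into intervals on each of which $f>p$ throughout or $f<q$ throughout. Weakly o-minimal theories are distal.
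\end{fact}

\section{Signed Distance Monoids}

Call $s\in S\subseteq\R$ \emph{right-isolated} if $S\cap(s,s+\varepsilon)=\emptyset$ for some $\varepsilon>0$.

\begin{defn}\label{def:monoid}
A \emph{signed distance monoid} is a closed set $S=-S\subseteq[-1,1]$ containing $0$, with an associative operation $*$ such that
\begin{enumerate}[label=(S\arabic*)]
\item $s*t\ge0$ if and only if $s+t\ge0$;
\item $s*t\le s+t$ whenever $s,t\ge0$.
\end{enumerate}
It is \emph{admissible} if $s*t$ is right-isolated whenever $s$ and $t$ are.
\end{defn}

We assume neither commutativity nor continuity. Powers $s^n$ are taken with respect to $*$.

\subsection{Basic Properties}

\begin{lem}\label{lem:alg}
In a signed distance monoid $S$:
\begin{enumerate}[label=(\alph*)]
\item $u\le s*t\iff -s\le t*(-u)\iff -t\le(-u)*s$.
\item The operation $*$ is nondecreasing in each variable, with identity $0$.
\item The set $C=\{(s,t,u)\in S^3:u\le s*t\}$ is closed.
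\item If $s<t$, then $s^n<t^n$ for all $n\ge1$.
\item If $S=[-1,1]$, then $S$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By (S1), each of the first two inequalities says that $s*t*(-u)\ge0$. The second equivalence is another instance of the first.

(b) By (a), the condition $u\le s*t$ is preserved when $s$ or $t$ increases. Also $u\le s*0\iff 0\le(-u)*s\iff u\le s$, so $s*0=s$. Similarly $0*s=s$.

(c) By (a), $C$ is closed in each variable separately. Let $(s_n,t_n,u_n)\in C$ converge to $(s,t,u)$. Replacing these by $\sup_{k\ge n}s_k$, $\sup_{k\ge n}t_k$ and $\inf_{k\ge n}u_k$, we may assume that $s_n,t_n$ are nonincreasing and $u_n$ is nondecreasing. Then $u_i\le s_j*t_k$ for all $i,j,k$, and we take the three limits one at a time.

(d) We have $s*(-t)<0\le t*(-t)$. Removing the middle pair of factors repeatedly gives $s^n*(-t)^n<0\le t^n*(-t)^n$. Now apply (b).

(e) The only right-isolated point is $1$, and $1*1\ge1*0=1$.
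\end{proof}

The next lemma is what makes the model companion axiomatizable.

\begin{lem}\label{lem:open}
If $S$ is admissible, then for all real $p,q$, the set
\[
V_{p,q}=\{u\in S: u\le s*t\text{ for some }s,t\in S\text{ with }s<p,\ t<q\}
\]
is open in $S$.
\end{lem}
\begin{proof}
Let $P=S\cap(-\infty,p)$ and $Q=S\cap(-\infty,q)$, which we may assume are nonempty. If both have maxima, these maxima are right-isolated, so $V_{p,q}=\{u:u\le\max P*\max Q\}$ is open by admissibility.

Otherwise, reversing the multiplication if necessary, assume that $P$ has no maximum. Then $p=\sup P\in S$. Note that $u\le s*((-s)*u)$ always holds, because $s*(-s)\ge0$. So if $Q=S$, then $V_{p,q}=S$. If $Q\ne S$, let $b=\min(S\setminus Q)$. We claim that
\begin{equation}\label{eq:V}
V_{p,q}=\{u\in S:u*(-b)<p\},
\end{equation}
which is open by Lemma \ref{lem:alg}(c).

If $u\le s*t$ with $s<p$ and $t<b$, then $t*(-b)<0$, so $u*(-b)\le s<p$. Conversely, if $u*(-b)<p$, choose $s\in P$ with $s>u*(-b)$. By Lemma \ref{lem:alg}(a), the element $t=(-s)*u$ is less than $b$. Thus $t\in Q$ and $u\le s*t$.
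\end{proof}

\subsection{Examples}

The union of a linearly ordered family of disjoint semigroups is a semigroup, their \emph{ordinal sum} \cite{Clifford}, if the product of elements of different summands is defined to be the one in the later summand.

\begin{eg}\label{eg:sug}
On any closed $S=-S\subseteq[-1,1]$ containing $0$, let $s*t$ be the argument of larger absolute value, with $s*s=s$ and $s*(-s)=|s|$. This \emph{Sugihara operation} is an ordinal sum of one-element semigroups, and satisfies (S1) and (S2). It is admissible because $s*t\in\{s,t\}$.
\end{eg}

\begin{eg}\label{eg:cont}
Let $E\subseteq[0,1]$ be closed and contain $0$ and $1$. For each component $(a,b)$ of $[0,1]\setminus E$, choose a subadditive increasing homeomorphism $h:[0,\infty)\to[a,b)$. Put $h(-x)=-h(x)$ for $x>0$, and make $h(\R)$ a group by $h(x)*h(y)=h(x+y)$. Treat each remaining point of $[-1,1]$ as a one-element semigroup. Order all these semigroups by the least absolute value of their elements, with $\{-e\}$ before the one containing $e$ for $0<e\in E$, and take the ordinal sum.

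Within a group, (S1) and (S2) follow from the choice of $h$. Elsewhere $*$ agrees with the Sugihara operation. So this is a signed distance monoid on $[-1,1]$. For $E=\{0,1\}$ and $h=\tanh$, we get $s*t=(s+t)/(1+st)$ on $(-1,1)$.
\end{eg}

\begin{prop}\label{prop:cont}
Every signed distance monoid on $[-1,1]$ whose operation is continuous on $[0,1]^2$ arises from Example \ref{eg:cont}.
\end{prop}
\begin{proof}
The theorem of Mostert and Shields \cite{MS} describes a continuous, associative, nondecreasing operation on $[0,1]$ with identity $0$ as follows. Its idempotents form a closed set $E$. The closure of each component of $[0,1]\setminus E$ is order-isomorphic to $([0,\infty],+)$ or to $([0,1],\min(x+y,1))$. The product of two elements not in a common component is their maximum.

Lemma \ref{lem:alg}(d) excludes truncated addition, and (S2) makes the isomorphisms from $[0,\infty]$ subadditive. So $*$ agrees on $[0,1]^2$ with an operation from Example \ref{eg:cont}.

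It remains to see that this restriction determines $*$. For $s,t<0$, equation \eqref{eq:V} gives $V_{-t,-s}=\{u:u*s<-t\}=\{u:u<-(s*t)\}$. Hence
\[
-(s*t)=\sup\{t'*s':0\le t'<-t,\ 0\le s'<-s\}.
\]
So we know all products of two negative or two nonnegative elements. The relation $s*t*v\ge0$ is invariant under cyclic permutations, and any triple contains such a pair. We therefore know this relation, which determines $*$ by (S1).
\end{proof}

\begin{eg}\label{eg:group}
Let $G$ be a nontrivial countable group with a bi-invariant linear order, and order $H=G\times\R$ lexicographically. We use the classical multiplication of Dedekind cuts of $H$. Choose weights $w_g=w_{g^{-1}}>0$ with $w_1=1$ and $\sum_{g>1}w_g=\frac12$, and put
\[
\nu(g,x)=-1+\sum_{g'<g}w_{g'}+\frac{w_g}{2}(1+\tanh x).
\]
Then $\nu:H\to(-1,1)$ is increasing, has dense image, and satisfies $\nu(k^{-1})=-\nu(k)$. The sets $H_s=\{k:\nu(k)>s\}$, for $s\in[-1,1]$, list without repetition the final segments of $H$ that have no least element. So $H_{s*t}=H_sH_t$ defines an associative operation.

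We have $s*t<0$ if and only if $H_sH_t$ contains the identity, that is, if and only if $s<\nu(k)<-t$ for some $k$. This gives (S1). Condition (S2) is trivial if $s,t\ge\frac12$. Since $\{1\}\times\R$ is central, we may otherwise assume $t=\nu(1,y)=\frac12\tanh y$ with $y\ge0$. If $s\notin\nu(H)$, then $H_s$ is a union of cosets of $\{1\}\times\R$, so $s*t=s$. If $s=\nu(g,x)\geq 0$, then
\[
s*t-s=\frac{w_g}{2}\bigl(\tanh(x+y)-\tanh x\bigr)=w_g\bigl(1-\tanh(x+y)\tanh x\bigr)\,t\le t,
\]
because either $w_g\le\frac12$, or $g=1$ and $x\ge0$.

The group of units of this monoid is $\nu(H)\cong H$. Its quotient by its least nontrivial convex subgroup is $G$. So nonisomorphic ordered groups give nonisomorphic ordered monoids.
\end{eg}

\begin{eg}\label{eg:bad}
Admissibility can fail. Order $Z=\Z\times\{-,+\}$ lexicographically, with $-(k,\sigma)=(-k,-\sigma)$ and $(k,\sigma)*(l,\tau)=(k+l,\max(\sigma,\tau))$. Embed $Z$ in $(-1,1)$, preserving order and negation, so that $(0,+)=\frac12$ and $\sup Z=1$. Let $S$ be the ordinal sum of $(-\frac12,\frac12)$ with the Sugihara operation, $Z$, $\{-1\}$ and $\{1\}$, in this order. Then (S1) and (S2) hold. The points $(1,-)$ and $(-1,-)$ are isolated, but their product $-\frac12$ is not right-isolated.
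\end{eg}

\section{Amalgamation and Quantifier Elimination}

We first match signed distance monoids with amalgamation classes, and then decide which of these classes have model companions.

\subsection{The Theories $T_S$}

\begin{defn}
For a signed distance monoid $S$, let $T_S$ be $\MLO$ together with the statement that $\delta$ takes values in $S$ and
\begin{equation}\label{eq:tri}
\delta(x,z)\le\delta(x,y)*\delta(y,z).
\end{equation}
By Lemma \ref{lem:alg}(c), this statement is expressed by the universal condition
\[
\sup_{x,y,z}\operatorname{dist}\bigl((\delta(x,y),\delta(y,z),\delta(x,z)),C\bigr)=0.
\]
\end{defn}

\begin{lem}\label{lem:ap}
The theory $T_S$ has amalgamation. For all $s,t\in S$, some model has points with $\delta(b,a)=s$, $\delta(a,c)=t$ and $\delta(b,c)=s*t$.
\end{lem}
\begin{proof}
Call a finite set with an $S$-valued binary function $\delta$ a \emph{configuration} if $\delta(y,x)=-\delta(x,y)$ and \eqref{eq:tri} holds. In a configuration, put $r(x,y)=\max(\delta(y,x),0)$. Monotonicity and (S2) give
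\begin{equation}\label{eq:r}
r(x,z)\le r(y,z)*r(x,y)\le r(x,y)+r(y,z).
\end{equation}
So $|\delta|$ is a pseudometric, and identifying points at distance $0$ yields a model of $T_S$.

By compactness, it suffices to amalgamate configurations. Adding one point at a time, we may assume that they are $A\cup\{b\}$ and $A\cup\{c\}$, with $A\neq\emptyset$. Define
\[
\delta(b,c)=\min_{a\in A}\delta(b,a)*\delta(a,c),\qquad\delta(c,b)=-\delta(b,c).
\]
By Lemma \ref{lem:alg}, inequality \eqref{eq:tri} is invariant under cyclic permutations of $x,y,z$, and holds whenever two of them coincide. So we need only check the triples $(b,a,c)$ and $(c,a,b)$ for $a\in A$. The first holds by definition. For the second, let $a'$ attain the minimum. Then
\begin{align*}
\delta(b,c)*\delta(c,a)*\delta(a,b)
&=\delta(b,a')*\delta(a',c)*\delta(c,a)*\delta(a,b)\\
&\ge\delta(b,a')*\delta(a',a)*\delta(a,b)\ge\delta(b,b)=0.
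\end{align*}
By (S1), $\delta(c,b)\le\delta(c,a)*\delta(a,b)$. The last claim of the lemma is the case $A=\{a\}$.
\end{proof}

Call a model $U$ of a universal theory $T\supseteq\MLO$ \emph{rich} if, for all finite models $A\subseteq B$ of $T$, each embedding of $A$ into $U$ extends to $B$. Taking $A$ to be a point shows that every finite model embeds into $U$. If $T$ has amalgamation, then every model has a rich extension, built as the union of a chain of length $\omega_1$.

In a metric linear order, write $R_s=\{(x,y):\delta(x,y)\le s\}$. As usual, $R_s\circ R_t$ is the set of $(x,z)$ such that $(x,y)\in R_s$ and $(y,z)\in R_t$ for some $y$.

\begin{lem}\label{lem:rich}
If $U\vDash T_S$ and $R_{s*t}\subseteq R_s\circ R_t$ in $U$ for all $s,t\in S$, then $U$ is rich.
\end{lem}
\begin{proof}
It suffices to realize one-point extensions. Let $a_1,\dots,a_n\in U$, let $\{a_1,\dots,a_n,b\}$ be a model of $T_S$, and put $s_i=\delta(a_i,b)$. Consider the initial and final segments
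\[
L_i=\{y\in U:\delta(a_i,y)\le s_i\},\qquad G_j=\{y\in U:\delta(y,a_j)\le-s_j\}.
\]
Since $\delta(a_i,a_j)\le s_i*(-s_j)$, each $L_i$ meets each $G_j$. A point $y$ in the smallest $L_i$ and the smallest $G_j$ lies in all of them, so $\delta(a_i,y)=s_i$ for every $i$.
\end{proof}

\begin{thm}\label{thm:ap}
The map $S\mapsto T_S$ is a bijection from signed distance monoids to universal extensions of $\MLO$ with amalgamation. In every rich model of $T_S$,
\begin{equation}\label{eq:comp}
R_s\circ R_t=R_{s*t}\qquad(s,t\in S).
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{lem:ap}, $T_S$ has amalgamation, $S$ is the set of signed distances in its models, and $s*t$ is the largest possible $\delta(x,z)$ given $\delta(x,y)=s$ and $\delta(y,z)=t$. So the map is injective.

Let $T\supseteq\MLO$ be universal with amalgamation, and let $U$ be a rich model. The set $S$ of signed distances in $U$ is symmetric and contains $0$. Since all finite models of $T$ embed into $U$, compactness shows that $S$ is closed. By richness, $\delta(x,\cdot)$ maps $U$ onto $S$ for each $x$.

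Fix $s,t\in S$. The set $\{\delta(x,z):(x,z)\in R_s\circ R_t\}$ is nonempty, and is again closed by compactness. Let $s*t$ be its maximum. If $\delta(x,z)=s*t$, then $(x,z)\in R_s\circ R_t$ by richness. If $\delta(x,z)<s*t$, choose $z'$ with $\delta(x,z')=s*t$. Then $z<z'$, so a witness for $(x,z')\in R_s\circ R_t$ is also a witness for $(x,z)$. This proves \eqref{eq:comp}.

Composition of relations is associative and $s\mapsto R_s$ is injective on $S$, so $*$ is associative. We have $s*t\ge0$ if and only if $(x,x)\in R_s\circ R_t$. This says that $-t\le\delta(x,y)\le s$ for some $y$, which is equivalent to $s+t\ge0$. Finally, if $s,t\ge0$, $\delta(x,y)\le s$ and $\delta(y,z)\le t$, then
\[
\delta(x,z)\le r(z,x)\le r(z,y)+r(y,x)\le t+s.
\]
So $S$ is a signed distance monoid, and $U\vDash T_S$.

By Lemma \ref{lem:rich}, $U$ is also a rich model of $T_S$. The universal theories $T$ and $T_S$ therefore have the same finite models, so they coincide. If $T$ was $T_{S'}$ to begin with, injectivity gives $S=S'$, which proves the last claim.
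\end{proof}

\subsection{Model Companions}

\begin{defn}
Let $S$ be admissible. For rational $p,q$, use Lemma \ref{lem:open} to choose a continuous $f_{p,q}:[-1,1]\to[0,1]$ that is positive on $V_{p,q}$ and zero on $S\setminus V_{p,q}$. Let $T_S^*$ be $T_S$ together with all the conditions
\[
\sup_{x,z}\min\Bigl(f_{p,q}(\delta(x,z)),\ \inf_y\max\bigl(\delta(x,y)\dm p,\ \delta(y,z)\dm q\bigr)\Bigr)=0.
\]
\end{defn}

\begin{thm}\label{thm:qe}
If $S$ is admissible, then $T_S^*$ is complete, eliminates quantifiers, and is the model companion of $T_S$. Its $\omega$-saturated models are rich. If $S$ is not admissible, then $T_S$ has no model companion.
\end{thm}
\begin{proof}
Let $S$ be admissible. By \eqref{eq:comp}, rich models of $T_S$ satisfy $T_S^*$. So every model of $T_S$ embeds into a model of $T_S^*$.

Let $U\vDash T_S^*$ be $\omega$-saturated, and suppose $\delta(a,b)\le s*t$. Then $\delta(a,b)\in V_{p,q}$ for all rational $p>s$ and $q>t$. The axioms and saturation give $y$ with $\delta(a,y)\le s$ and $\delta(y,b)\le t$. By Lemma \ref{lem:rich}, $U$ is rich.

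Now let $M,N\vDash T_S^*$ have a common substructure $A$. Each finite subset of $M$ embeds, over its intersection with $A$, into an $\omega$-saturated elementary extension of $N$. By compactness, $M$ embeds over $A$ into an elementary extension of $N$. So $T_S^*$ eliminates quantifiers by Fact \ref{fact:mc}(c). It follows that it is complete and is the model companion of $T_S$.

Conversely, suppose that $T_S$ has a model companion $T'$. Let $s,t\in S$ and $\varepsilon>0$ be such that $S$ misses $(s,s+\varepsilon)$ and $(t,t+\varepsilon)$. Put
\[
\psi(x,z)=\inf_y\max\bigl(\delta(x,y)\dm s,\ \delta(y,z)\dm t\bigr).
\]
In a rich model, \eqref{eq:comp} shows that $\psi(x,z)=0$ if $\delta(x,z)\le s*t$, and $\psi(x,z)\ge\varepsilon$ otherwise. The same holds in models of $T'$, since they are existentially closed in their rich extensions. By Fact \ref{fact:mc}(a), $T'$ eliminates quantifiers, so $\psi(x,z)=g(\delta(x,z))$ for a continuous $g:S\to\R$. Every element of $S$ is a signed distance in some model of $T'$. Thus $g(s*t)=0$ and $g\ge\varepsilon$ above $s*t$, so $s*t$ is right-isolated.
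\end{proof}

Every $M\vDash T_S^*$ has a rich elementary extension. In particular, $\delta(a,M)$ is dense in $S$ for each $a\in M$. Together with Fact \ref{fact:mc}(b), Lemma \ref{lem:alg}(e), and Theorems \ref{thm:ap} and \ref{thm:qe}, this gives the classification.

\begin{cor}\label{cor:class}
The map $S\mapsto T_S^*$ is a bijection from admissible signed distance monoids to extensions of $\MLO$ with quantifier elimination. Those extending $\MDLO$ correspond to the associative operations on $[-1,1]$ satisfying (S1) and (S2).
\end{cor}

We can now locate the ultrametric theories in the classification.

\begin{lem}\label{lem:ultra}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item all models of $T_S$ are ultrametric;
\item $s*s=s$ for all $s\ge0$ in $S$;
\item $*$ is the Sugihara operation.
\end{enumerate}
In this case $T_S$ is the theory of all ultrametric linear orders with signed distances in $S$.
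\end{lem}
\begin{proof}
By Lemma \ref{lem:ap}, (a) implies (b). Clearly (c) implies (b). Assume (b). Then $s*t=\max(s,t)$ for $s,t\ge0$, so \eqref{eq:tri} gives (a). In an ultrametric linear order, $x\le y\le z$ implies $d(x,z)=\max(d(x,y),d(y,z))$. By Lemma \ref{lem:ap}, every such triple with signed distances in $S$ is a model of $T_S$. As the axioms of $T_S$ concern only triples, the last claim follows. The same argument applies to the Sugihara operation on $S$, so (c) holds by the injectivity in Theorem \ref{thm:ap}.
\end{proof}

Thus the Sugihara operation on $[-1,1]$ gives $T_S=\ULO$, and $T_S^*$ is the theory $\UDLO$ of \cite{AB}.

\section{o-Minimal Metric Linear Orders}

We determine which of the theories $T_S^*$ are o-minimal, and then show that they account for all theories with a single $1$-type.

\subsection{o-Minimality of $T_S^*$}

A \emph{gap} of $S$ is a nonempty interval $(s,t)$ disjoint from $S$, with $s,t\in S$.

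\begin{thm}\label{thm:omin}
Let $S$ be admissible. Then $T_S^*$ is weakly o-minimal and distal. It is o-minimal if and only if every gap of $S$ has an endpoint $u$ with $(-u)*u=0$. In particular, it is o-minimal when $S=[-1,1]$.
\end{thm}
\begin{proof}
By quantifier elimination and Fact \ref{fact:reg}, we need only consider $f(x)=\delta(a,x)$ for $a\in M\vDash T_S^*$. This function is bounded and monotone, hence weakly regulated.

To test whether it is strongly regulated, fix $p<q$. If $(p,q)$ meets $S$, we can cut $M$ at a point $b$ with $p<f(b)<q$. If $(p,q)$ lies entirely above or below $S$, no cut is needed. Otherwise $(p,q)$ lies in a gap $(s,t)$. The required partition then exists exactly when $\{x:f(x)\le s\}$ has a greatest element or $\{x:f(x)\ge t\}$ has a least element.

In a rich model, the fibre $f^{-1}(u)$ is nonempty for $u\in S$, and it has diameter $(-u)*u$ by \eqref{eq:tri} and Lemma \ref{lem:ap}. If this diameter is positive, richness shows that the fibre has no least or greatest element. So if both endpoints of a gap have fibres of positive diameter, rich models are not o-minimal.

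If instead $(-u)*u=0$ for an endpoint $u$, then $\delta(a,x)=u$ has exactly one solution in every saturated elementary extension of $M$. This solution is definable over $a$, so it lies in $M$. It is the required greatest or least element.
\end{proof}

\begin{rmk}
The Sugihara operation on $\{0,\pm\frac12,\pm1\}$ gives a theory with quantifier elimination that is not o-minimal, because closed balls of radius $\frac12$ have no endpoints. So the statement in \cite[Section 7.1]{AB} that quantifier-free predicates are strongly regulated needs a further hypothesis, such as $\MDLO$. We do not use that statement.
\end{rmk}

\subsection{Theories with a Single 1-Type}

Let $T$ be a completion of $\MLO$ with a single $1$-type. Let $U$ be a monster model, and let $X$ be the compact metrizable space of $2$-types over $\emptyset$. If $p=\tp(a,b)$, write $p^-=\tp(b,a)$ and $\delta(p)=\delta(a,b)$.

Define $p\preceq q$ if there are $(a,b)\vDash q$ and $(a',b')\vDash p$ with $a\le a'$ and $b'\le b$. By homogeneity, $(a,b)$ can be any realization of $q$, so $\preceq$ is a preorder. It is closed by compactness. It is total, because any two $2$-types have realizations with the same first coordinate.

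\begin{lem}\label{lem:bf}
Let $\sqsubseteq$ be a preorder on $X$ containing $\preceq$, and suppose that:
\begin{enumerate}[label=(\roman*)]
\item $p\sqsubseteq q$ implies $q^-\sqsubseteq p^-$ and $\delta(p)\le\delta(q)$;
\item if $\tp(b,b')\sqsubseteq\tp(a,a')$, then for every $c$ there is $y$ with $\tp(b,y)\sqsubseteq\tp(a,c)$ and $\tp(y,b')\sqsubseteq\tp(c,a')$.
\end{enumerate}
Then finite tuples $\bar a,\bar b$ with $\tp(b_i,b_j)\sqsubseteq\tp(a_i,a_j)$ for all $i,j$ have the same type. In particular, $\sqsubseteq$ is antisymmetric.
\end{lem}
\begin{proof}
By (i), this relation between $\bar a$ and $\bar b$ is symmetric and preserves signed distances. Given $c$, consider
\[
L_i=\{y:\tp(b_i,y)\sqsubseteq\tp(a_i,c)\},\qquad G_j=\{y:\tp(y,b_j)\sqsubseteq\tp(c,a_j)\}.
\]
These are initial and final segments respectively, since $\sqsubseteq$ contains $\preceq$. By (ii), each $L_i$ meets each $G_j$, so some $y$ lies in all of them. There is only one $1$-type, so also $\tp(y,y)=\tp(c,c)$. Thus $\bar ac$ and $\bar by$ are again related. We have a back-and-forth system, and induction on formulas shows that related tuples have the same type.

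If $p\sqsubseteq q\sqsubseteq p$, then (i) shows that realizations of $p$ and $q$ are related, so $p=q$.
\end{proof}

\begin{lem}\label{lem:binary}
The relation $\preceq$ is a linear order, and the type of a tuple is determined by the types of its pairs.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:bf} to $\preceq$ itself. Condition (i) is immediate. If $\tp(b,b')\preceq\tp(a,a')$, some automorphism $\sigma$ satisfies $\sigma(a)\le b$ and $b'\le\sigma(a')$. Then $y=\sigma(c)$ witnesses (ii).
\end{proof}

Debreu's theorem \cite{Debreu} says that a closed total preorder on a second countable space is induced by a continuous real function. We may therefore identify $(X,\preceq)$ with a compact subset of $\R$, with $0$ the type of $(a,a)$. The map $\tau(x,y)=\tp(x,y)$ is then a definable predicate, nonincreasing in $x$ and nondecreasing in $y$, with the same sign as $\delta$.

\begin{lem}\label{lem:conn}
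If $T$ extends $\MDLO$, then $X$ is connected.
\end{lem}
\begin{proof}
For a nonempty word $w=(t_1,\dots,t_n)$ in $[-1,1)$, let $R_w=R_{t_1}\circ\dots\circ R_{t_n}$. This relation is type-definable, and we regard it as a closed initial segment of $X$. A \emph{$w$-walk} is a sequence $x_0,\dots,x_n$ with $\delta(x_{i-1},x_i)=t_i$. By $\MDLO$ and saturation, $w$-walks exist with any given first point, and with any given last point.

For $\varepsilon>0$ such that all $t_i+\varepsilon<1$, put
\[
w_\varepsilon=(t_1+\varepsilon,\dots,t_n+\varepsilon),\qquad \bar w_\varepsilon=(-t_n-\varepsilon,\dots,-t_1-\varepsilon).
\]
By saturation, $R_w=\bigcap_\varepsilon R_{w_\varepsilon}$. Moreover,
\begin{equation}\label{eq:back}
(a,b)\in R_w\implies(b,a)\notin R_{\bar w_\varepsilon}.
\end{equation}
Otherwise there would be sequences $(y_i)$ and $(x_i)$ from $a$ to $b$ with $\delta(y_{i-1},y_i)\le t_i$ and $\delta(x_{i-1},x_i)\ge t_i+\varepsilon$. Monotonicity and induction give $y_i<x_i$ for $i\ge1$, which is absurd for $i=n$.

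Define $p\sqsubseteq q$ if every $R_w$ containing $q$ contains $p$. This preorder contains $\preceq$. We check the hypotheses of Lemma \ref{lem:bf}.

For (i), let $p\sqsubseteq q$. One-letter words give $\delta(p)\le\delta(q)$. Suppose $q^-\notin R_w$, and choose $\varepsilon$ with $q^-\notin R_{w_\varepsilon}$. Let $(a,b)\vDash q$, and take a $w_\varepsilon$-walk from $b$ to some $x$. Then $x<a$, since $(b,a)\notin R_{w_\varepsilon}$. The reversed walk shows that $(x,b)\in R_{\bar w_\varepsilon}$, so $q\in R_{\bar w_\varepsilon}$. Hence $p\in R_{\bar w_\varepsilon}$, and $p^-\notin R_w$ by \eqref{eq:back}. This proves $q^-\sqsubseteq p^-$.

For (ii), we need $y$ such that $(b,y)\in R_w$ whenever $(a,c)\in R_w$, and $(y,b')\in R_v$ whenever $(c,a')\in R_v$. The sets $R_w$ form a chain, so by saturation we need to satisfy at most one requirement of each kind. A single requirement is met by a walk. Given one of each kind, we have $(a,a')\in R_{wv}$, so $(b,b')\in R_{wv}=R_w\circ R_v$, which provides $y$.

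Thus $\sqsubseteq$ is antisymmetric. Suppose that $X$ has consecutive points $p\prec q$. Then $q\not\sqsubseteq p$, so some $R_w$ contains $p$ but not $q$. For small $\varepsilon$ we have $q\notin R_{w_\varepsilon}$, so $R_{w_\varepsilon}=R_w$. But by \eqref{eq:back}, the ends of a $w_\varepsilon$-walk form a pair in $R_{w_\varepsilon}\setminus R_w$. So the compact set $X\subseteq\R$ has no consecutive points, and is an interval.
\end{proof}

\begin{thm}\label{thm:trans}
Let $T$ be a completion of $\MLO$ with a single $1$-type. There are a $\emptyset$-definable predicate $r'$ and an admissible $S$ such that for every $M\vDash T$:
\begin{itemize}
\item $r'$ induces the same order as $r$, and a uniformly equivalent metric;
\item $(M,r')\vDash T_S^*$, and $r$ is $\emptyset$-definable in $(M,r')$.
\end{itemize}
If $T$ extends $\MDLO$, we can take $S=[-1,1]$.
\end{thm}
\begin{proof}
Enumerate the positive rationals as $q_1,q_2,\dots$, and define
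\begin{align*}
g_n(z,x)&=\max\bigl(0,\min(1,\tau(z,x)/q_n)\bigr),\\
r_n(x,y)&=\sup_z\bigl(g_n(z,x)\dm g_n(z,y)\bigr),\\
r'(x,y)&=\sum_{n\ge1}2^{-n}r_n(x,y).
\end{align*}
Then $r'$ is definable, satisfies $r'(x,z)\le r'(x,y)+r'(y,z)$, and vanishes when $x\le y$. Put $\delta'(x,y)=r'(y,x)-r'(x,y)$, and view it as a continuous function on $X$.

We claim that $\delta'$ is strictly increasing. Since $\delta'(p^-)=-\delta'(p)$, it suffices to compare types $0\preceq p\prec p'$. Realize them as $(a,b)$ and $(a,b')$ with $a\le b<b'$. Then $r_n(b,a)\le r_n(b',a)$ for all $n$. Choose $n$ with $\tau(a,b)<q_n<\tau(a,b')$. Taking $z=a$ shows that $r_n(b',a)=1$. If also $r_n(b,a)=1$, saturation gives $z$ with $\tau(z,a)\le0$ and $\tau(z,b)\ge q_n$. Then $z\ge a$, so $\tau(a,b)\ge\tau(z,b)\ge q_n$, a contradiction. This proves the claim.

Consequently $\delta'$ is a homeomorphism of $X$ onto its image and has the same sign as $\delta$. So $d'=|\delta'|$ is a metric, $r'$ induces the original order, and $r$ is a continuous function of $\delta'$. As functions on the compact space $X$, both $d$ and $d'$ vanish only at $0$, so they are uniformly equivalent. Thus $(M,r')\vDash\MLO$.

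By Lemma \ref{lem:binary}, the values $\delta'(a_i,a_j)$ determine the type of $\bar a$. So the theory of $(U,r')$ eliminates quantifiers, and by Corollary \ref{cor:class} it is $T_S^*$ with $S=\delta'(X)$. If $T$ extends $\MDLO$, then $S=[-m,m]$ for some $m>0$ by Lemma \ref{lem:conn}, and we replace $r'$ with $r'/m$.
\end{proof}

The change of metric preserves the order and the definable predicates, so Theorem \ref{thm:omin} applies.

\begin{cor}\label{cor:omin}
Every completion of $\MLO$ with a single $1$-type is weakly o-minimal and distal. Every completion of $\MDLO$ with a single $1$-type is o-minimal.
\end{cor}

\section{Approximate Categoricity}

We use Hanson's notions \cite{Hanson} for the distortion system $\overline{OGH}$ of \cite[Section 5]{AB}. A relation $R\subseteq M\times N$ is a \emph{correlation} if both projections are onto, and an \emph{almost correlation} if both have dense image. Its \emph{distortion} is the supremum of $|d(x,y)-d(x',y')|$ and $|r(x,y)-r(x',y')|$ over $(x,x'),(y,y')\in R$. A theory is \emph{$\overline{OGH}$-$\omega$-categorical} if any two separable models have almost correlations of arbitrarily small distortion, and \emph{strongly} so if these can be taken to be correlations.

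\begin{thm}\label{thm:cat}
Let $S$ be admissible. If $*$ is the Sugihara operation, then $T_S^*$ is strongly $\overline{OGH}$-$\omega$-categorical. Otherwise it is not $\overline{OGH}$-$\omega$-categorical.
\end{thm}
\begin{proof}
\textbf{The Sugihara case.} Fix $\varepsilon>0$. Choose $0<c_0<\dots<c_k$ with $c_0<\varepsilon$, $c_{i+1}-c_i<\varepsilon$ and $c_k>1$, avoiding the countably many points of $S$ that are isolated from the left. In a separable model $M$, the relations $E_i$ given by $d(x,y)\le c_i$ are convex equivalence relations with countably many classes, and $E_k$ has one class.

If $S\cap(c_i,c_{i+1}]=\emptyset$, then $E_i=E_{i+1}$. Otherwise $S$ meets $(c_i,c_{i+1})$, and we claim that the $E_i$-classes in each $E_{i+1}$-class form a dense order without endpoints. There are no endpoints because each $\delta(a,M)$ is dense in $S$. If $\delta(a,b)=s>c_i$, a rich elementary extension contains $z$ with $\delta(a,z)=\delta(z,b)=s$. So $M$ contains $z$ with $\delta(a,z),\delta(z,b)>c_i$, which gives density.

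Let $N$ be another separable model. Applying Cantor's theorem one level at a time, from the top, gives an order isomorphism $M/E_0\to N/E_0$ respecting every $E_i$. Relate two points when their $E_0$-classes correspond. For related pairs, either both distances are at most $c_0$, or both lie in the same $(c_i,c_{i+1}]$ and the pairs are ordered alike. This correlation has distortion at most $\varepsilon$.

\textbf{The remaining case.} By Lemma \ref{lem:ultra}, there is $s>0$ with $s<s*s$. By Lemma \ref{lem:alg}(d), $s^n<s^{2n}$. So $e=\sup_ns^n\in S$ exceeds every $s^n$. By \eqref{eq:r}, the relation $r(x,y)<e$ is a total preorder on any $M\vDash T_S^*$. Its classes are the open balls of radius $e$. Let $\overline M$ be the quotient linear order.

Fix a real $c\in(s,e)$. We claim that $r(x,y)<e$ if and only if there is a sequence $x=x_0,\dots,x_n=y$ with all $r(x_i,x_{i+1})<c$. One direction is transitivity. For the other, $\delta(y,x)\le s^n$ for some $n$, so \eqref{eq:comp} gives such a sequence in a rich elementary extension. The inequalities are strict, so one exists in $M$, with its intermediate points in any prescribed dense set.

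It follows that an almost correlation of distortion less than $e-c$ preserves the preorder in both directions, and so induces an isomorphism $\overline M\cong\overline N$. It now suffices to find separable models with nonisomorphic quotients.

Suppose $\delta(a,b)\ge e$. In a rich elementary extension, choose $z_n$ with $\delta(a,z_n)=s^n$. Each $z_n$ is in the class of $a$, so $\delta(z_n,b)\ge e$. By compactness, the conditions
\[
p_{ab}(z):\qquad\delta(a,z)\ge e,\quad\delta(z,b)\ge e
\]
are consistent. They say that the class of $z$ lies strictly between those of $a$ and $b$. Realizing them along a countable elementary chain of separable models gives a separable $M$ with $\overline M$ dense. Completing the union of the chain adds no new classes.

Now take $\delta(a,b)=e$. By monotonicity, $p_{ab}$ forces $\delta(a,z)=\delta(z,b)=e$, and likewise $\delta(z_n,b)=e$. By quantifier elimination, $p_{ab}$ is a complete type over $ab$, and it is the limit of the types $\tp(z_n/ab)$ in the logic topology. Its distance from each of them is at least $e$. The omitting types theorem \cite[Section 12]{BBHU} says that, in a countable language, a complete type at which the logic and metric topologies disagree is omitted in some separable model. In such a model $N$, the classes of $a$ and $b$ are adjacent, so $\overline N\not\cong\overline M$.
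\end{proof}

\begin{cor}
The only $\overline{OGH}$-$\omega$-categorical extension of $\MDLO$ with quantifier elimination is $\UDLO$.
\end{cor}

\section{Relaxing the Ultrametric Inequality}

Let $F:[0,1]^2\to[0,1]$ be continuous and nondecreasing in each variable, with $F\ge\max$. Recall that $\MLO_F$ adds to $\MLO$ the universal axiom $d(x,z)\le F(d(x,y),d(y,z))$.

\subsection{Nonexistence of Model Companions}

Suppose $F\ne\max$. By continuity and monotonicity, $F(\alpha,\alpha)>\alpha$ for some $\alpha>0$. Fix $\gamma$ with
\[
\alpha<\gamma\le\min(2\alpha,F(\alpha,\alpha)),
\]
and put $\beta=(\alpha+\gamma)/2$ and $K=1/(\beta-\alpha)$. Let $A=\{a_0<a_1<\cdots\}$, where consecutive points have distance $\alpha$ and all other distinct points have distance $\gamma$. Then $A\vDash\MLO_F$. Define
\begin{align*}
\theta(\bar z)&=K\min\Bigl(\gamma\dm d(z_1,z_4),\ \min_{1\le j\le3}\bigl(r(z_{j+1},z_j)\dm\alpha\bigr)\Bigr),\\
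\phi(x,y)&=\sup_{z_1,\dots,z_4}\min\bigl(r(z_1,x),\ \theta(\bar z),\ r(y,z_4)\bigr).
\end{align*}
Thus $\phi(x,y)>0$ exactly when there are $x<z_1<\dots<z_4<y$ with all $d(z_j,z_{j+1})>\alpha$ and $d(z_1,z_4)<\gamma$. Note that $\phi(x,x)=0$, and that $\phi$ is $1$-Lipschitz in $y$.

\begin{lem}\label{lem:jump}
Let $M\vDash\MLO_F$ contain $A$, and let $b\in M$.
\begin{enumerate}[label=(\alph*)]
\item If $b\le a_n$ for some $n$, then $\phi(a_0,b)=0$.
\item If $b>A$ and $M$ is existentially closed, then $\phi(a_0,b)\ge\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose $a_0<z_1<\dots<z_4<a_n$, with consecutive $z_j$ at distance greater than $\alpha$. Each $[a_i,a_{i+1}]$ has diameter $\alpha$, so each of the three intervals $(z_j,z_{j+1})$ contains a point of $A$. Hence $d(z_1,z_4)\ge\gamma$.

(b) For $x\in M$, the sequence $d(x,a_i)$ is eventually monotone; let $h(x)$ be its limit. For large $i$, the closed interval between $x$ and $a_i$ contains three points of $A$, so $h(x)\ge\gamma$.

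Form $N$ by adding points $z_1<\dots<z_4$ below all upper bounds of $A$ in $M$ and above all other points of $M$. Set $d(x,z_j)=h(x)$ for $x\in M$, and $d(z_j,z_k)=\beta$ for $j\ne k$.

The triangle inequality, the $F$-inequality and convexity are closed conditions on the distances in an ordered triple. A triple with exactly one new point is a limit of triples in $M$ of the same order type, obtained by replacing that point with $a_i$. A triple with at least two new points is an ultrametric linear order, because $\beta<\gamma$ and no old point lies between new ones. So $N\vDash\MLO_F$.

In $N$ we have $\theta(\bar z)=1$, $r(z_1,a_0)\ge\gamma$ and $r(b,z_4)\ge\gamma$. As $M$ is existentially closed, $\phi^M(a_0,b)=\phi^N(a_0,b)\ge\gamma$.
\end{proof}

\begin{thm}\label{thm:nocomp}
The theory $\MLO_F$ has a model companion if and only if $F=\max$. In particular, $\MLO$ has no model companion.
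\end{thm}
\begin{proof}
If $F=\max$, the companion is $\UDLO$. Otherwise, suppose that there is a companion, and embed $A$ into one of its models. By Lemma \ref{lem:jump}(a) and compactness, some elementary extension contains $b>A$ with $\phi(a_0,b)=0$. This extension is existentially closed, which contradicts Lemma \ref{lem:jump}(b).
\end{proof}

\begin{rmk}
Theorem \ref{thm:nocomp} also holds in the language $\{r,d_\le\}$ of \cite{AB}. There the theory is $\forall\exists$, so a companion would still axiomatize its existentially closed models. The extension in Lemma \ref{lem:jump} preserves $d_\le$, because for $x,y\in M$, the value $\max(r(x,z_j),r(z_j,y))$ is the limit of the values $\max(r(x,a_i),r(a_i,y))$.
\end{rmk}

\subsection{Theories of Existentially Closed Models}

Even without a model companion, one might hope that the existentially closed metric linear orders share a complete theory, which could serve as a generic completion. They do not.

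\begin{thm}\label{thm:many}
There are $2^{\aleph_0}$ pairwise elementarily inequivalent separable existentially closed models of $\MLO$.
\end{thm}
\begin{proof}
For $\gamma\in(0,1]$, let $A_\gamma$ and $\phi_\gamma$ be as above, with $F=1$ and $\alpha=\gamma/2$. Let $B_0=A_\gamma\cup\{b\}$, where $b>A_\gamma$ has distance $\gamma$ from every other point. Call a metric space \emph{$\gamma$-connected} if any two points are joined by a finite sequence with steps of length at most $\gamma$.

\textbf{Step 1: Subdivision.} Let $B\vDash\MLO$ extend $B_0$ by finitely many points. We make it $\gamma$-connected by adding finitely many more. Give $[0,1]^B$ the supremum metric and the coordinatewise order. Every chain in this space is a metric linear order, and $x\mapsto(r(x,c))_{c\in B}$ embeds $B$ as such a chain. The interval $[a_0,b]$ of $B$ has diameter $\gamma$, and only finitely many points of $B$ lie outside it. For each pair of adjacent points in $(-\infty,a_0]$ or in $[b,\infty)$, add finitely many points on the line segment joining them, spaced at most $\gamma$ apart. The result is a $\gamma$-connected chain.

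\textbf{Step 2: Construction.} We build $\gamma$-connected models $B_0\subseteq B_1\subseteq\cdots$, adding finitely many points at each stage. A \emph{task} consists of a formula $\psi(\bar x,\bar y)$ from a fixed countable dense set of quantifier-free formulas, a tuple $\bar c$ from some $B_n$, and an integer $k\ge1$. To handle it over $B_n$, let $m$ be the infimum of $\psi(\bar c,\bar e)$ over all tuples $\bar e$ in all models of $\MLO$ extending $B_n$. Adjoin a tuple with $\psi(\bar c,\bar e)<m+1/k$, and then apply Step 1.

Arrange that every task is handled at some stage, and let $M_\gamma$ be the completion of the union. It is separable and $\gamma$-connected. For each task, no extension of $M_\gamma$ lowers $\inf_{\bar y}\psi(\bar c,\bar y)$ by more than $1/k$. By density of the formulas and parameters, $M_\gamma$ is existentially closed.

\textbf{Step 3: Separation.} Consider the sentence
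\[
\sigma_\gamma=\sup_x\min\Bigl(\sup_y\bigl(\phi_\gamma(x,y)\dm\tfrac\gamma2\bigr),\ \inf_y\bigl|\phi_\gamma(x,y)-\tfrac\gamma2\bigr|\Bigr).
\]
By Lemma \ref{lem:jump}, the function $\phi_\gamma(a_0,\cdot)$ on $M_\gamma$ takes no value in $(0,\gamma)$, and it is at least $\gamma$ at $b$. So $\sigma_\gamma\ge\gamma/2$ in $M_\gamma$.

Now let $\gamma'<\gamma$ and $x\in M_{\gamma'}$. If $\phi_\gamma(x,y)\le\gamma/2$ for all $y$, the minimum above is $0$. Otherwise, join $x$ to some $y$ with $\phi_\gamma(x,y)>\gamma/2$ by steps of length at most $\gamma'$. Along this sequence, $\phi_\gamma(x,\cdot)$ starts at $0$ and changes by at most $\gamma'$ at each step, so it comes within $\gamma'/2$ of $\gamma/2$. Hence $\sigma_\gamma\le\gamma'/2$ in $M_{\gamma'}$, and $M_{\gamma'}\not\equiv M_\gamma$.
\end{proof}

\end{document}
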